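\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\epsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Sharp eigenvalue bounds and complete asymptotics\\ for the Rosenblatt distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Rosenblatt distribution is a weighted sum of centered chi-squared variables, with weights proportional to the eigenvalues of the kernel $|x-y|^{-D}$ on $(0,1)$. We show that every eigenvalue is determined by the only root of an explicit monotone equation. From this equation we obtain an asymptotic expansion of the $n$th eigenvalue to all orders. We also obtain two-sided bounds, valid for every $n\ge1$ and with best possible constants, which hold precisely when $D\le1/2$. We then expand the Laplace transform at infinity and the L\'evy density at the origin, again to all orders. This yields the exact asymptotics of the left tail, including the multiplicative constant.
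\end{abstract}

\section{Introduction}

When the correlations of a stationary Gaussian sequence decay like $k^{-D}$ with $0<D<1/2$, the normalized sums of its squares have a non-Gaussian limit $Z_D$, whose law is the Rosenblatt distribution \cite{Ros,Taq,DM}. No formula for its density is known, and the distribution is usually studied through the series
\begin{equation}\label{e:series}
Z_D=\sum_{n=1}^\infty\lambda_n(N_n^2-1),\qquad N_n\ \text{i.i.d. } N(0,1).
\end{equation}
The aim of this paper is to determine the weights $\lambda_n$ as precisely as possible and to draw the consequences for $Z_D$.

The weights are the eigenvalues of $\sigma(D)\cK_D$, where $\sigma(D)=[(1-2D)(1-D)/2]^{1/2}$ and
\[
(\cK_Df)(x)=\int_0^1|x-y|^{-D}f(y)\,dy;
\]
see Veillette and Taqqu \cite{VT}. The operator $\cK_D$ is compact and positive definite on $L^2(0,1)$ for all $0<D<1$. Put
\[
\alpha=1-D,\qquad c_D=2\Gamma(\alpha)\cos\frac{\pi\alpha}2,\qquad \omega_n=\pi\Bigl(n-\frac12-\frac\alpha4\Bigr),
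\]
so that $|x|^{-D}/c_D$ has Fourier transform $|\xi|^{-\alpha}$. We write the eigenvalues of $\cK_D$ as $c_DL_n^{-\alpha}$ with $0<L_1\le L_2\le\cdots$. By scaling, the $L_n$ are the lengths $L$ for which the kernel $|x-y|^{-D}/c_D$ on $(0,L)$ has eigenvalue $1$. For $D<1/2$,
\begin{equation}\label{e:lambda}
\lambda_n=\rho_DL_n^{-\alpha},\qquad \rho_D=\sigma(D)c_D.
\end{equation}

Theorem 3.2 of \cite{VT}, which rests on work of Dostani\'c \cite{Dos}, says that $L_n=\pi n(1+o(n^{-r}))$ for each $r<1$. It is used there to find the leading term of the L\'evy density at the origin, and the same paper bounds the left tail by $e^{-x^2/2}$. More is known about the eigenvalues. The formula
\begin{equation}\label{e:ukai}
L_n=\omega_n+O(1/n),\qquad 0<D<1,
\end{equation}
goes back to Ukai \cite{Ukai} and is also proved by Chigansky and Kleptsyna \cite[Section 2.2]{CK}. The most precise result that we know of is due to Pal'tsev \cite{Pal}. He obtained three terms for general homogeneous polar kernels, and four in the positive self-adjoint case. Zhang \cite{Zhang} has recently proved a three-term formula for the companion problem with symbol $|\xi|^{\alpha}$, the fractional Laplacian. These formulas are asymptotic, and for small $n$ computations of $Z_D$ have relied on discretization \cite{VT} or on fitted formulas \cite{LP}.

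Our main result, Theorem \ref{t:main}, gives an exact equation for each $L_n$ and an expansion of $L_n$ to all orders. It also shows that for $D\le1/2$ and \emph{every} $n\ge1$,
\begin{equation}\label{e:intro}
\omega_n-\frac{\alpha(2+\alpha)}{2\omega_n}<L_n<\omega_n\quad(n\text{ odd}),\qquad
\omega_n<L_n<\omega_n+\frac{\alpha(2-\alpha)}{2\omega_n}\quad(n\text{ even}).
\end{equation}
The two constants are optimal, and so is the range of $D$. We then obtain complete expansions of the Laplace transform and the L\'evy density, and prove that
\[
\mathrm P[Z_D\le-x]\sim C_1x^{-(4+\alpha^2)/(8D)}\exp(-C_2x^{1/D}),\qquad x\to\infty,
\]
with explicit $C_1$ and $C_2$. The constant $C_1$ depends on all the eigenvalues and cannot be read off from their asymptotics. It is the analogue of the constant in $L^2$ small ball problems for fractional processes, whose evaluation is listed as open in the survey \cite{NP}.

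The reduction to an integral equation on the half-line is the method of \cite{Ukai,Pal,CK}. What we add is a closed form for the weight in that equation. It shows that the equation is contractive for every $L>0$, and for $D\le 1/2$ it allows a comparison with an equation solved by Bessel functions. We use \eqref{e:ukai} only to fix the numbering of the roots. The constant $C_1$ is found with the help of a theorem of Basor and Widom \cite{BW}.

The half-line equation is studied in Section \ref{s:half} and applied to the eigenvalues in Section \ref{s:eig}. Section \ref{s:lap} treats the Laplace transform, and Section \ref{s:levy} the L\'evy measure and the left tail.

\section{An integral equation on the half-line}\label{s:half}

In this section and the next, $0<D<1$. The letter $\e$ denotes a sign $\pm1$, and
\[
h_*=\sin\frac{\pi\alpha}2,\qquad b_\e=\frac{\alpha(2+\e\alpha)}2.
\]
For $f\in L^2(0,\infty)$ let
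\[
(\cC f)(z)=\frac1\pi\int_0^\infty\frac{f(t)}{t+z}\,dt,\qquad z\notin(-\infty,0].
\]
By Hilbert's inequality, $\cC$ is a self-adjoint operator of norm $1$ on $L^2(0,\infty)$. By Cauchy--Schwarz,
\begin{equation}\label{e:point}
|(\cC f)(t)|\le\|f\|_2\,t^{-1/2},\qquad t>0.
\end{equation}

Call a weight $w\ge0$ \emph{admissible} if it lies in $L^2$, is bounded near $0$, decays exponentially, and satisfies $\|w\cC\|<1$. The equation
\begin{equation}\label{e:q}
q=1+\e\,\cC(wq)
\end{equation}
then has exactly one solution with $wq\in L^2$, namely
\begin{equation}\label{e:neumann}
q_\e=1+\e\,\cC f_\e,\qquad f_\e=wq_\e=\sum_{j=0}^\infty(\e w\cC)^jw.
\end{equation}
Define
\[
m_\e=\frac1\pi\int_0^\infty f_\e(t)\,dt,\qquad a=\frac{m_++m_-}2,\qquad \phi_\e=\arg q_\e(-i)\in(-\pi,\pi].
\]
If $w^0$ is a second admissible weight, the symmetry of $\cC$ gives
\begin{equation}\label{e:diff}
m_\e-m^0_\e=\frac1\pi\int_0^\infty(f_\e q^0_\e-f^0_\e q_\e)\,dt=\frac1\pi\int_0^\infty(w-w^0)\,q_\e q^0_\e\,dt.
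\end{equation}

From now on $w(t)=h(t)e^{-Lt}$, and all these quantities are functions of $L$. Passing to the \emph{rescaled} weight $h(t/L)e^{-t}$ replaces $q_\e(z)$ by $q_\e(z/L)$ and $m_\e$ by $Lm_\e$. The dependence on $L$ is governed by a differential system of the kind familiar from the inverse problems of Krein and Marchenko (see \cite{Den}).

\begin{lem}\label{l:system}
Suppose that $h>0$ and $\sup h<1$. Then the following hold for all $L>0$.
\begin{enumerate}
\item[(i)] The functions $P_\e=e^{-Lz/2}q_\e(z)$ satisfy
\begin{equation}\label{e:system}
\partial_LP_\e=-\frac z2P_{-\e}-\e aP_\e .
\end{equation}
\item[(ii)] $q_\e(t)>0$ for $t>0$, and $0<\e\phi_\e<\min(m_\e,\pi/2)$.
\item[(iii)] The functions $\Omega_\e(L)=L+2\phi_\e(L)$ are strictly increasing, and $0<\Omega_+-\Omega_-<\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The map $L\mapsto w$ is smooth with values in $L^2\cap L^\infty$. From \eqref{e:q},
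\[
\partial_Lq_\e=\e\cC(w\,\partial_Lq_\e)-\e\cC(twq_\e),\qquad z(q_\e-1)=\e m_\e-\e\cC(twq_\e).
\]
Hence $v=\partial_Lq_\e-\frac z2(q_\e-q_{-\e})$ satisfies $v=-\e a+\e\cC(wv)$. By uniqueness $v=-\e aq_\e$, which is \eqref{e:system}.

(ii) The series \eqref{e:neumann} shows that $q_+(t)\ge1$ and that
\begin{equation}\label{e:aseries}
a(L)=\sum_{j\text{ odd}}\pi^{-j}\int_{(0,\infty)^j}\frac{h(t_1)\cdots h(t_j)\,e^{-L(t_1+\dots+t_j)}}{(t_1+t_2)\cdots(t_{j-1}+t_j)}\,dt_1\cdots dt_j>0 .
\end{equation}
As $L\to\infty$ we have $\|f_\e\|_2\to0$, so $q_\e(z)\to1$. For $z=t>0$, the function $P_-\exp(-\int_1^La)$ is strictly decreasing in $L$ by \eqref{e:system}, and it tends to $0$. Thus $q_-(t)>0$.

Since $\Re q_+(-i)>1$ and $0<\Im q_+(-i)<m_+$, the claim about $\phi_+$ follows. Letting $t\to0$ in $q_-(t)>0$ shows that the measure $f_-(t)\,dt/(\pi t)$ has mass at most $1$. Add an atom at $0$ to make it the law of a random variable $Y$. Then $\mathbb EY=m_-$ and
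\[
q_-(-i)=\mathbb E\frac{1-iY}{1+Y^2}.
\]
So $-\pi/2<\phi_-<0$. Moreover $\tan|\phi_-|\le\mathbb EY$, because $Y$ and the decreasing function $1/(1+Y^2)$ of $Y$ are negatively correlated.

(iii) Take $z=-i$. By \eqref{e:system}, $\partial_L(P_+\overline{P_-})$ is purely imaginary. Hence $\Re(P_+\overline{P_-})$ equals its limit at infinity, which is $1$. This gives $\phi_+-\phi_-<\pi/2$, and also $\Omega_\e'=2\Im(\partial_LP_\e/P_\e)=|P_\e|^{-2}>0$.
\end{proof}

For constant $h$, the equation is solved by the modified Bessel function $K_\mu$.

\begin{lem}\label{l:bessel}
Let $h\equiv h_*$, $\mu=(1+\e\alpha)/2$ and $Q_\e(z)=\sqrt{z/\pi}\,e^{z/2}K_\mu(z/2)$. Then
\[
q_\e(z)=Q_\e(Lz),\qquad m_\e=\frac{b_\e}{2L},\qquad a=\frac\alpha{2L}.
\]
\end{lem}

\begin{proof}
Uniformly in $|\arg z|\le\pi$, we have $Q_\e(z)=O(|z|^{-\alpha/2})$ at $0$ and
\[
Q_\e(z)=1+\frac{4\mu^2-1}{4z}+O(|z|^{-2})
\]
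at infinity. The identity $K_\mu(xe^{i\pi})+K_\mu(xe^{-i\pi})=2\cos(\pi\mu)K_\mu(x)$, with $\cos\pi\mu=-\e h_*$, gives
\[
Q_\e(-t-i0)-Q_\e(-t+i0)=2i\e h_*e^{-t}Q_\e(t),\qquad t>0.
\]
Cauchy's formula on a keyhole contour yields $Q_\e=1+\e\cC(h_*e^{-t}Q_\e)$, and $e^{-t}Q_\e\in L^2$. Finally, $\e m_\e=\lim_{t\to\infty}t(q_\e(t)-1)=(4\mu^2-1)/(4L)$.
\end{proof}

Let $\cS=\{j+k\alpha: j,k=0,1,2,\dots\}$. We say that $F(x)$ has a \emph{complete expansion} as $x\to0^+$ if there are polynomials $p_\gamma$, with $p_0$ constant, such that for every $M$
\[
F(x)=\sum_{\gamma\in\cS,\ \gamma\le M}x^\gamma p_\gamma(\log x)+o(x^M).
\]
Since $\cS$ is closed under addition, this property is preserved by products and by composition with functions analytic at $p_0$.

\begin{lem}\label{l:expand}
Let $h\ge0$ be bounded and have a complete expansion at $0$, with $h(t)=h_*+O(t^\alpha)$. Then $w$ is admissible for large $L$, and $Lm_\e$ and $L\phi_\e$ have complete expansions in $1/L$. These contain no logarithms if that of $h$ contains none. Moreover $\phi_\e=\e m_\e+O(L^{-3})$. If $h(t)=h_*(1+d_1t^\alpha+d_2t)+O(t^{2\alpha})$, then
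\begin{equation}\label{e:mexp}
m_\e=\frac{b_\e}{2L}+\frac{d_1J(1+\alpha+\e\alpha)}{L^{1+\alpha}}+\frac{d_2b_\e}{2L^2}+O(L^{-1-2\alpha}),\qquad
J=\frac{2^{\alpha-1}h_*\Gamma(1+\frac\alpha2)\Gamma(\frac12+\alpha)}{\pi\,\Gamma(\frac{3+\alpha}2)}.
\end{equation}
\end{lem}

\begin{proof}
Write the rescaled weight as $w^0+v_L$, with $w^0=h_*e^{-t}$. For $M\notin\cS$, the remainder in the expansion of $h$ is $O(t^M)$ on all of $(0,\infty)$. Hence $e^{t/2}v_L$ has a complete expansion in $1/L$ in the norm of $L^2\cap L^\infty$, and its norm is $O(L^{-\alpha})$. In particular the weight is admissible for large $L$.

Let $\mathcal H$ be the space with norm $\|e^{t/2}f\|_2$. An operator $v\cC$ has norm at most $\|e^{t/2}v\|_\infty$ on $\mathcal H$. So $R=(I-\e w^0\cC)^{-1}$ is bounded on $\mathcal H$, and the function $f_\e$ of the rescaled weight is
\begin{equation}\label{e:born}
f_L=\sum_{j=0}^\infty(\e Rv_L\cC)^jR(w^0+v_L).
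\end{equation}
The $j$th term has norm at most $C(CL^{-\alpha})^j$. Therefore $f_L$ has a complete expansion in $\mathcal H$, and each moment $\int t^jf_L\,dt$ has one too. In the original variables,
\[
m_\e=\frac1{\pi L}\int_0^\infty f_L\,dt,\qquad
q_\e(-i)=1-\frac\e\pi\sum_{j<M}(iL)^{-j-1}\int_0^\infty t^jf_L\,dt+O(L^{-M-1})
\]
for each integer $M$. This gives the two expansions. It also gives $\Re q_\e(-i)=1+O(L^{-2})$ and $\Im q_\e(-i)=\e m_\e+O(L^{-3})$, whence $\phi_\e=\e m_\e+O(L^{-3})$.

By \eqref{e:point} and \eqref{e:born}, the rescaled solution differs from $Q_\e(t)$ by $O(L^{-\alpha}t^{-1/2})$. So \eqref{e:diff} gives
\[
Lm_\e=\frac{b_\e}2+\frac1\pi\int_0^\infty v_LQ_\e^2\,dt+O(L^{-2\alpha}).
\]
By \cite[6.576.4]{GR} and the duplication formula,
\[
\frac{h_*}\pi\int_0^\infty t^\gamma e^{-t}Q_\e^2\,dt=\frac{2^\gamma h_*\Gamma(1+\frac\gamma2)\Gamma(1+\frac\gamma2+\mu)\Gamma(1+\frac\gamma2-\mu)}{\pi^{3/2}\,\Gamma(\frac{3+\gamma}2)}.
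\]
This equals $J(1+\alpha+\e\alpha)$ for $\gamma=\alpha$ and $b_\e/2$ for $\gamma=1$, which proves \eqref{e:mexp}.
\end{proof}

\section{Eigenvalues of the Rosenblatt distribution}\label{s:eig}

We now connect \eqref{e:q} with convolution equations on $(0,L)$. We treat three symbols $1+\hat k(\xi)$ together, the last two for use in Section \ref{s:lap}:
\[
\text{(a) } 1-|\xi|^{-\alpha},\qquad
\text{(b) } S_{1,\eta}=1+(\xi^2+\eta^2)^{-\alpha/2},\qquad
\text{(c) } S_{0,\eta}=\Bigl(\frac{\xi^2+1}{\xi^2+\eta^2}\Bigr)^{\alpha/2},
\]
where $0\le\eta\le1/2$. For non-real $z$, let $\Lambda(z)$ be the symbol with $\xi^2$ replaced by $-z^2$. In each case Cauchy's formula gives
\[
\Lambda(z)=1+\int_0^\infty\frac{2t\,g(t)}{t^2-z^2}\,dt,\qquad k(x)=\int_0^\infty e^{-t|x|}g(t)\,dt,\qquad g(t)=\frac1\pi\Im\Lambda(t+i0).
\]
Let $\Pi(z)=-(1+z^2)$ in case (a) and $\Pi=1$ otherwise. Then $\Lambda/\Pi$ is analytic and free of zeros off the real axis, and positive on the imaginary axis. For $\Re z>0$ define
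\[
(\cP v)(z)=\frac2\pi\int_0^\infty\frac{z\,v(\xi)}{z^2+\xi^2}\,d\xi,\qquad
X=\exp\Bigl(\frac12\cP\log\frac{\Lambda(i\xi)}{\Pi(i\xi)}\Bigr).
\]
The real part of $\cP v$ is the Poisson integral of $v(|\xi|)$, so $|X|^2=\Lambda/\Pi$ on the imaginary axis. Hence the relation
\[
\Lambda(z)=\Pi(z)X(z)X(-z)
\]
continues $X$ analytically, without zeros, to $\mathbb C\setminus(-\infty,0]$. Let $X_*=z^{-\alpha/2}(z+1)^{\alpha/2-1}$ in case (a), and $X_*=(z+\eta)^{-\alpha/2}(z+1)^{\alpha/2}$ otherwise. Comparing boundary values shows that $|X/X_*|$ is bounded above and below in $\Re z\ge0$, and that $X(t)/X_*(t)\to1$ as $t\to\infty$. Finally, put
\begin{equation}\label{e:hdef}
h(t)=-\Pi(t)X(t)^2\,\Im\frac1{\Lambda(t+i0)},\qquad w(t)=h(t)e^{-Lt}.
\end{equation}

\begin{prop}\label{p:reduce}
Let $u$ be a finite real measure on $[0,L]$, of parity $\e$ about $L/2$, such that
\[
u+k*u=c\,(\delta_0+\e\delta_L)\quad\text{on }[0,L].
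\]
In case (a), assume that $c=0$ and that $u$ is a bounded function. Put
\[
F(z)=\int e^{-zx}u(dx),\qquad \Phi(z)=c+\int_0^\infty\frac{g(t)F(t)}{t+z}\,dt,\qquad q=\Phi/X.
\]
Then
\begin{equation}\label{e:F}
\Pi(z)F(z)=\frac{q(-z)}{X(z)}+\e e^{-Lz}\frac{q(z)}{X(-z)},\qquad z\notin\mathbb R.
\end{equation}
Moreover $wq\in L^2$ and $q=q_\infty+\e\cC(wq)$ for a constant $q_\infty$, which equals $c$ in cases (b) and (c).
\end{prop}

\begin{proof}
For $0\le y\le L$,
\[
\int_0^Le^{-zx-t|x-y|}\,dx=\frac{2te^{-zy}}{t^2-z^2}-\frac{e^{-ty}}{t-z}-\frac{e^{-Lz}e^{-t(L-y)}}{t+z}.
\]
Integrating against $g(t)\,dt\,u(dy)$ and using the parity of $u$, we turn the equation for $u$ into $\Lambda(z)F(z)=\Phi(-z)+\e e^{-Lz}\Phi(z)$. This is \eqref{e:F}.

Consider first $\Re z\ge0$, where $F$ is bounded and $|t+z|\ge(t+|z|)/2$. Near $0$, the function $\Phi$ is bounded if $\eta>0$, and is $O(|z|^{-\alpha})$ in the remaining cases. Hence $q=O(|z|^{-\alpha/2})$ near $0$. At infinity $q$ is bounded, and $q(t)$ has a limit $q_\infty$ as $t\to\infty$. This limit is $c$ in cases (b) and (c). In case (a) it is $\int gF\,dt$, which converges absolutely because $F(t)=O(1/t)$. The function $1/\Lambda$ is bounded, except that in case (c) it is $O(|z\mp1|^{-\alpha/2})$ near $\pm1$. It follows that $wq\in L^2$.

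Next write \eqref{e:F} as
\[
q(-z)=\Pi(z)X(z)F(z)-\e e^{-Lz}\frac{\Pi(z)X(z)^2}{\Lambda(z)}\,q(z),\qquad\Re z\ge0.
\]
This shows that, in the whole cut plane, $q$ is $O(|z|^{-\alpha/2})$ at $0$ and $O(|z|)$ at infinity. It also shows that $q$ has continuous boundary values on both sides of the cut, apart from an integrable singularity at $-1$ in case (c), and that
\[
q(-t-i0)-q(-t+i0)=2i\e w(t)q(t).
\]
Applying Cauchy's formula to $q(z)/(z-1)^3$ on a keyhole contour, we find that $q-\e\cC(wq)$ is a polynomial. It tends to $q_\infty$ along the positive axis, so it is constant.
\end{proof}

The next lemma is the key to the bounds for all $n$. From now on $h$ denotes the function \eqref{e:hdef} in case (a), and $\tilde h$ denotes it in case (b) with $\eta=0$.

\begin{lem}\label{l:h}
We have
\begin{equation}\label{e:h}
h(t)=h_*\exp\Bigl(-\frac1\pi\int_0^\infty\frac{t\,\log(1-2\xi^\alpha\cos\pi\alpha+\xi^{2\alpha})}{t^2+\xi^2}\,d\xi\Bigr),
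\end{equation}
and $\tilde h$ is given by the same formula with $\cos\pi\alpha$ replaced by $-\cos\pi\alpha$. The function $\tilde h$ is bounded, and
\begin{equation}\label{e:hbound}
0<h<h_*\quad(\alpha\ge1/2),\qquad 0<h<1/\sqrt2\quad(\alpha<1/2).
\end{equation}
Both functions are $h_*+O(t^\alpha)$ and have complete expansions at $0$, without logarithms unless some integer multiple of $\alpha$ is an odd integer. For $\alpha>1/2$, with $d=\cos(\pi\alpha)/\cos(\pi\alpha/2)$,
\begin{equation}\label{e:hexp}
\frac{h(t)}{h_*}=1+dt^\alpha+2t\cot\frac\pi\alpha+O(t^{2\alpha}),\qquad
\frac{\tilde h(t)}{h_*}=1-dt^\alpha+\frac{2t}{\sin(\pi/\alpha)}+O(t^{2\alpha}).
\end{equation}
For $\alpha<1/2$ the same holds with the linear terms omitted.
\end{lem}

\begin{proof}
Let $H(z)=(1\mp e^{i\pi\alpha/2}z^\alpha)(1\mp e^{-i\pi\alpha/2}z^\alpha)$, with the upper sign for $h$ and the lower for $\tilde h$. Since $\cP\log\xi=\log t$ and $\cP\log|1-\xi^2|=\log(1+t^2)$, the function \eqref{e:hdef} equals
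\[
\frac{h_*}{H(t)}\exp\bigl(\cP\log|1\mp\xi^\alpha|\bigr).
\]
The function $\log|H|$ is harmonic in $\Re z>0$, with at most logarithmic singularities on the boundary and at infinity. So it is the Poisson integral of its boundary values. Since $|H(i\xi)|=|1\mp\xi^\alpha|\,|1\mp e^{i\pi\alpha}\xi^\alpha|$, the first factor cancels, and we are left with $h_*\exp(-\cP\log|1\mp e^{i\pi\alpha}\xi^\alpha|)$. This proves the two formulas.

For $\alpha\ge1/2$ we have $|1-e^{i\pi\alpha}\xi^\alpha|>1$. For every $\alpha$ we have $|1\mp e^{i\pi\alpha}\xi^\alpha|\ge\sin\pi\alpha$, so both functions are at most $1/(2\cos(\pi\alpha/2))$. This gives \eqref{e:hbound}.

Let $\beta=\pi(1-\alpha)$ for $h$ and $\beta=\pi\alpha$ for $\tilde h$. For $-\alpha<\Re s<0$,
\[
\int_0^\infty\xi^{s-1}\log|1+e^{i\beta}\xi^\alpha|\,d\xi=\frac{\pi\cos(\beta s/\alpha)}{s\sin(\pi s/\alpha)},
\]
and $\cP$ divides Mellin transforms by $\cos(\pi s/2)$. Hence $\log(h/h_*)$ and $\log(\tilde h/h_*)$ are given by
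\[
-\frac1{2\pi i}\int_{\Re s=-\alpha/2}\frac{\pi\cos(\beta s/\alpha)\,t^{-s}}{s\sin(\pi s/\alpha)\cos(\pi s/2)}\,ds.
\]
The integrand decays exponentially in vertical strips. Its poles on the left lie among $-\alpha,-2\alpha,\dots$ and $-1,-3,\dots$, and they are simple unless the two sequences meet. Moving the contour to the left gives the complete expansions. The residues at $-\alpha$ and $-1$ give \eqref{e:hexp}.
\end{proof}

We can now state the main result. Let $\e_n=(-1)^{n-1}$ and
\begin{equation}\label{e:B}
B=dJ=\frac{2^{\alpha-1}}\pi\tan\frac{\pi\alpha}2\,\cos(\pi\alpha)\,\frac{\Gamma(1+\frac\alpha2)\Gamma(\frac12+\alpha)}{\Gamma(\frac{3+\alpha}2)}.
\end{equation}

\begin{thm}\label{t:main}
Let $0<D<1$, and let $\phi_\pm(L)$ be the phases of Section \ref{s:half} for the function $h$ in \eqref{e:h}.
\begin{enumerate}
\item[(i)] For every $n\ge1$, the eigenvalue $c_DL_n^{-\alpha}$ is simple, its eigenfunction has parity $\e_n$, and $L_n$ is the only positive root of
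\begin{equation}\label{e:quant}
L+2\phi_{\e_n}(L)=\omega_n.
\end{equation}
\item[(ii)] There are polynomials $p^\pm_\gamma$ such that, for every $M$,
\begin{equation}\label{e:full}
L_n=\omega_n+\sum_{\gamma\in\cS,\ \gamma\le M}\frac{p^{\e_n}_\gamma(\log\omega_n)}{\omega_n^{1+\gamma}}+o(n^{-1-M}).
\end{equation}
They are constants unless some integer multiple of $\alpha$ is an odd integer. For $D<1/2$, writing $\e=\e_n$, the expansion begins
\begin{equation}\label{e:five}
L_n=\omega_n-\e\Bigl(\frac{b_\e}{\omega_n}+\frac{2B(1+\alpha+\e\alpha)}{\omega_n^{1+\alpha}}+\frac{2b_\e\cot(\pi/\alpha)}{\omega_n^2}\Bigr)+O(n^{-1-2\alpha}).
\end{equation}
For $D>1/2$ the same holds with the term in $\omega_n^{-2}$ omitted.
\item[(iii)] If $D\le1/2$, then
\begin{equation}\label{e:bounds}
0<\e_n(\omega_n-L_n)<\frac{b_{\e_n}}{\omega_n}\qquad\text{for all }n\ge1,
\end{equation}
and neither $b_+$ nor $b_-$ can be decreased. If $D>1/2$, the first inequality still holds for all $n$, and the second fails for all large $n$.
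\end{enumerate}
\end{thm}

\begin{proof}
(i) Choose a real eigenbasis of $\cK_D$ whose members are even or odd about $1/2$. They are bounded, because a power of $\cK_D$ has a bounded kernel. Let the $j$th member have parity $\e$, and rescale it to $(0,L)$ with $L=L_j$. Proposition \ref{p:reduce} applies in case (a). By \eqref{e:hbound} the weight is admissible, so $q=q_\infty q_\e$. By \eqref{e:F}, $q_\infty\ne0$, and the pair $(L,\e)$ determines the eigenfunction up to a factor.

The function $(\xi^{-\alpha}-1)/(1-\xi^2)$ is multiplied by $\xi^{2+\alpha}$ when $\xi$ is replaced by $1/\xi$. Hence $X(1/z)=z^{1+\alpha/2}X(z)$, and $X(-i)/X(i)=e^{i\pi(1/2+\alpha/4)}$. Taking $z=i$ in \eqref{e:F}, where $\Pi$ vanishes, gives
\[
\exp i\Bigl(\Omega_\e(L_j)+\frac\pi2+\frac{\pi\alpha}4\Bigr)=-\e.
\]
Thus $\Omega_\e(L_j)=\omega_{n(j)}$ for an integer $n(j)$ with $\e_{n(j)}=\e$.

Suppose that the $l$th member has parity $\e'$ and that $L_j\ge L_l$. By Lemma \ref{l:system}(iii),
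\[
\omega_{n(j)}\ge\Omega_\e(L_l)>\Omega_{\e'}(L_l)-\pi=\omega_{n(l)-1},
\]
so $n(j)\ge n(l)$. If $n(j)=n(l)$, the two members have the same parity and the same $L$, so $j=l$. Hence the eigenvalues are simple and $n(j)$ is strictly increasing. The first eigenfunction has constant sign, since the kernel is positive. It is therefore even, and $\omega_{n(1)}>L_1>0$, so $n(1)\ge1$. On the other hand, \eqref{e:ukai} and $\phi_\e(L)\to0$ give $n(j)=j$ for large $j$. It follows that $n(j)=j$ for all $j$. The root of \eqref{e:quant} is unique because $\Omega_\e$ is strictly increasing.

(ii) Fix the parity of $n$. By Lemmas \ref{l:expand} and \ref{l:h}, $L\phi_\e(L)$ has a complete expansion in $1/L$, with leading term $\e b_\e/2$. Every partial sum of the resulting expansion of $\phi_\e$ has derivative $O(L^{-2})$. So if $L_n$ is known up to $O(n^{-M})$, substitution into $L_n=\omega_n-2\phi_\e(L_n)$ determines it up to $O(n^{-M-2})$. Start from $L_n=\omega_n+O(1/n)$ and re-expand the powers and logarithms at each step. This gives \eqref{e:full}. The first step, with \eqref{e:mexp} and \eqref{e:hexp}, gives \eqref{e:five}.

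(iii) The first inequality follows from \eqref{e:quant} and Lemma \ref{l:system}(ii). By the proof of (ii), $\e_n\omega_n(\omega_n-L_n)-b_{\e_n}\to0$, so $b_\pm$ cannot be decreased. If $D>1/2$, then $B>0$, and (ii) shows that the second inequality fails for large $n$. It remains to prove that inequality when $\alpha\ge1/2$. In this case $h<h_*$, and we compare with Lemma \ref{l:bessel}.

\emph{Even $n$.} By \eqref{e:diff} and the positivity of the solutions, $m_-(L)<b_-/(2L)$. Hence
\[
L_n-\omega_n=2|\phi_-(L_n)|<b_-/L_n<b_-/\omega_n.
\]

\emph{Odd $n\ge3$.} Write $b=b_+$, so that $b<3/2$, and let $P(L)=e^{iL/2}q_+(-i)$. By \eqref{e:system},
\[
P''+(\tfrac14-V)P=0,\qquad V=a^2-a'.
\]
By \eqref{e:aseries}, both $a$ and $-a'$ are positive and increase with $h$. Therefore
\[
0<V(L)\le\frac{\alpha^2}{4L^2}+\frac\alpha{2L^2}=\frac b{2L^2}.
\]
For $x\ge\omega_n$ let $\ell(x)=x-b/x$ and $y=b/x^2$. Since $\omega_n>9\pi/4$, we have $y<1/33$. The Liouville transform $U(x)=P(\ell(x))/\sqrt{\ell'(x)}$ satisfies $U''+(\frac14+W)U=0$, where
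\[
\frac14+W=\Bigl(\frac14-V(\ell)\Bigr)\ell'^2+\frac{\ell'''}{2\ell'}-\frac{3\ell''^2}{4\ell'^2}
=\Bigl(\frac14-V(\ell)\Bigr)(1+y)^2+\frac{3y^2}{b(1+y)^2}.
\]
Thus $W=O(x^{-2})$. Using $V(\ell)\le y/(2(1-y)^2)$, we also get
\[
W\ge y^2\Bigl(\frac14-\frac2{(1-y)^2}+\frac2{(1+y)^2}\Bigr)=y^2\Bigl(\frac14-\frac{8y}{(1-y^2)^2}\Bigr)>0.
\]

Consider the real solution
\[
v=\Im(e^{-i\omega_n/2}U)=|U|\sin\chi,\qquad \chi(x)=\tfrac12\bigl(\Omega_+(\ell(x))-\omega_n\bigr),
\]
and its Pr\"ufer angle $\vartheta$, defined by $v=r\sin\vartheta$, $2v'=r\cos\vartheta$, $r>0$. It satisfies $\vartheta'=\frac12+2W\sin^2\vartheta$. As $x\to\infty$, we have $U=e^{ix/2}+o(1)$ and, by \eqref{e:system}, $U'=\frac i2e^{ix/2}+o(1)$. So we may choose $\vartheta$ with $\vartheta-(x-\omega_n)/2\to0$, and then $\vartheta-\chi\to0$. Both $\vartheta$ and $\chi$ are strictly increasing and lie in $\pi\mathbb Z$ exactly at the zeros of $v$. Hence they agree at all these zeros. Now
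\[
\vartheta(\omega_n)=-2\int_{\omega_n}^\infty W\sin^2\vartheta\,dx<0,
\]
so $\vartheta(x_0)=\chi(x_0)=0$ for some $x_0>\omega_n$. By (i), $L_n=\ell(x_0)>\omega_n-b/\omega_n$.

\emph{The case $n=1$.} The Schur test gives $\|\cK_D\|\le2^{1-\alpha}/\alpha$, that is,
\[
L_1\ge2\,[\Gamma(1+\alpha)\cos(\pi\alpha/2)]^{1/\alpha}.
\]
By log-convexity, $\Gamma(1+\alpha)^{1/\alpha}\ge\Gamma(3/2)^2=\pi/4$. Hence
\[
L_1\ge\frac\pi2\cos^2\frac{\pi\alpha}2=\frac\pi4(1+\cos\pi\alpha)\ge0.78-2.47\bigl(\alpha-\tfrac12\bigr).
\]
The function $\omega_1-b/\omega_1$ of $\alpha$ is less than $0.65$ at $\alpha=1/2$. On $[1/2,1)$ its derivative is
\[
-\frac\pi4-\frac{1+\alpha}{\omega_1}-\frac{\pi b}{4\omega_1^2}<-2.4.
\]
So it is less than $0.65-2.4(\alpha-\frac12)$, and hence less than $L_1$.
\end{proof}

\begin{rem}
All coefficients in \eqref{e:full} are generated by \eqref{e:born}, although we have closed forms only for those in \eqref{e:five}. In view of \cite{Pal}, we claim no novelty for the first four terms. For $D>1/2$ and $n\ge2$, the proof of (iii), comparing $h$ with the constant $1/\sqrt2$, gives \eqref{e:bounds} with $b_+$ and $b_-$ replaced by $5/8$ and $3/8$.
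\end{rem}

\begin{rem}
The bounds are narrow already for small $n$. For $D=0.3$, \eqref{e:lambda} and \eqref{e:intro} give $0.04144<\lambda_{10}<0.04147$. The value found by discretization in \cite[Table 1]{VT} is $0.04140$.
\end{rem}

\section{Laplace transform of the Rosenblatt distribution}\label{s:lap}

From now on $0<D<1/2$. For a symbol $S=1+\hat k$, let $T_L$ be the operator with kernel $k(x-y)$ on $L^2(0,L)$. In cases (b) and (c) it is positive and Hilbert--Schmidt. Let $\Psi_S(L)=\log\det_2(I+T_L)$, where $\det_2$ is the regularized determinant, and write $\Psi$ for $\Psi_S$ when $S=1+|\xi|^{-\alpha}$. By \eqref{e:series} and \eqref{e:lambda},
\begin{equation}\label{e:Psi}
\Psi(L)=\sum_{n=1}^\infty\Bigl[\log\Bigl(1+\frac{L^\alpha}{L_n^\alpha}\Bigr)-\frac{L^\alpha}{L_n^\alpha}\Bigr],\qquad
\mathbb Ee^{-sZ_D}=e^{-\Psi(L)/2}\quad\text{for }L^\alpha=2\rho_Ds.
\end{equation}

We use two known results. Put
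\[
c(S)=\frac1{2\pi}\int_{\mathbb R}(\log S-S+1)\,d\xi,
\]
and let $\tau$ be the function with Fourier transform $\log S$. The first result is the Kac--Akhiezer formula (\cite[Chapter 10]{BS}; see also \cite{BW}). If $k\in L^1\cap L^2$ is real and even, $\int|x|k^2\,dx<\infty$ and $S>0$, then
\begin{equation}\label{e:AK}
\Psi_S(L)=c(S)L+\int_0^\infty x\tau(x)^2\,dx+o(1),\qquad L\to\infty.
\end{equation}
It applies to (b) and (c) when $\eta>0$, since $k$ then decays exponentially. The second is the theorem of Basor and Widom \cite{BW}, combined with the classical asymptotics of the Toeplitz determinant with symbol $|1-e^{i\theta}|^{-\alpha}$ \cite{BS}. For $S=S_{0,0}=(1+\xi^{-2})^{\alpha/2}$,
\begin{equation}\label{e:BW}
\Psi_S(L)=c(S)L+\frac{\alpha^2}4\log\frac L2+\log\frac{G(1-\alpha/2)^2}{G(1-\alpha)}+o(1),
\end{equation}
where $G$ is the Barnes function.

Our symbol differs from $S_{0,0}$ by a factor that is not smooth at the singular point. We compare the two through the regularization by $\eta$, a device also taken from \cite{BW}. This requires two lemmas.

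\begin{lem}\label{l:krein}
In cases (b) and (c), let $r_L=(I+T_L)^{-1}k$ and $\kappa(L)=k(L)-\int_0^Lk(L-x)r_L(x)\,dx$. Then
\begin{equation}\label{e:krein}
\Psi_S(L)=-\int_0^L(L-x)\kappa(x)^2\,dx.
\end{equation}
If the weight \eqref{e:hdef} is admissible, then $\kappa(L)=a(L)$.
\end{lem}

\begin{proof}
Suppose first that $k$ is continuous and positive definite, and let $R_L(x,y)$ be the kernel of $I-(I+T_L)^{-1}$. We have the classical identities \cite{GK,Den}
\[
\partial_L\log\det(I+T_L)=R_L(L,L),\qquad\partial_LR_L(x,y)=-R_L(x,L)R_L(L,y).
\]
By symmetry $R_L(L,L)=R_L(0,0)$, and $R_L(L,0)=\kappa(L)$. Since $\Psi_S=\log\det(I+T_L)-Lk(0)$, we obtain $\Psi_S''=-\kappa^2$ and $\Psi_S(0)=\Psi_S'(0)=0$. This is \eqref{e:krein}.

In general, approximate $k$ in $L^2_{\rm loc}$ by $\int_0^Me^{-t|x|}g(t)\,dt$. Uniformly for bounded $L$, the operators converge in Hilbert--Schmidt norm, the functions $r_L$ converge in $L^2$, and $\kappa(L)-k(L)$ converges. So \eqref{e:krein} passes to the limit.

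For the last assertion, apply Proposition \ref{p:reduce} with $c=1$ to
\[
u_\e=\delta_0+\e\delta_L-\bigl(r_L(x)+\e r_L(L-x)\bigr)\,dx.
\]
It gives $\Phi_\e=Xq_\e$, so $t(\Phi_+-\Phi_-)(t)\to m_++m_-=2a$ as $t\to\infty$. On the other hand,
\[
(F_+-F_-)(t)=2e^{-Lt}-2\int_0^Le^{-t(L-x)}r_L(x)\,dx
\]
is integrable against $g$, because $k,r_L\in L^2(0,L)$. So the same limit equals $\int g\,(F_+-F_-)\,dt=2\kappa(L)$.
\end{proof}

\begin{lem}\label{l:uniform}
Let $\Delta_\eta=\Psi_{S_{1,\eta}}-\Psi_{S_{0,\eta}}$. There are constants $C$ and $L_*$, independent of $\eta\in[0,1/2]$, such that $|\Delta_\eta''(L)|\le CL^{-2-\alpha}$ for $L\ge L_*$.
\end{lem}

\begin{proof}
All estimates in this proof are uniform in $\eta$. Let $X_j$ and $h_j$ belong to $S_{j,\eta}$. Both $h_j$ vanish on $(0,\eta)$. For $t>\eta$, with $v=(t^2-\eta^2)^{\alpha/2}$,
\[
h_0=\frac{h_*vX_0^2}{(1-t^2)^{\alpha/2}}\mathbf 1_{t<1}=h_*\Bigl(\frac{(1+t)(t-\eta)}{(1-t)(t+\eta)}\Bigr)^{\alpha/2}\mathbf 1_{t<1},\qquad
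h_1=\frac{h_*vX_1^2}{1+2v\cos(\pi\alpha/2)+v^2}.
\]
Since $1\le S_{1,\eta}/S_{0,\eta}\le1+|\xi|^\alpha+\eta^\alpha$, we have $X_1/X_0=1+O(t^\alpha)$ for $\eta<t\le3/4$. Thus on $(0,3/4]$,
\[
h_j\le h_*+Ct^\alpha,\qquad|h_1-h_0|\le Ct^\alpha.
\]
On $(3/4,\infty)$, the function $h_1$ is bounded and $h_0$ is bounded in $L^2$.

Consider the rescaled weights $w_j=h_j(t/L)e^{-t}$. On $(0,3L/4]$ they are at most $h_*+CL^{-\alpha}$. Their remaining parts are exponentially small in $L^1\cap L^2$. By \eqref{e:point}, $\|w_j\cC\|\le(1+h_*)/2$ for large $L$. The rescaled solutions are therefore bounded by $1+Ct^{-1/2}$, and the rescaled $m_\e$ are bounded. By \eqref{e:diff}, their values for $j=1$ and $j=0$ differ by at most
\[
C\int_0^\infty|w_1-w_0|\,(1+t^{-1})\,dt\le CL^{-\alpha}.
\]
Hence $a_j=O(1/L)$ and $a_1-a_0=O(L^{-1-\alpha})$. By Lemma \ref{l:krein}, $\Delta_\eta''=a_0^2-a_1^2$.
\end{proof}

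Define the positive constants
\begin{equation}\label{e:AE}
A=-\frac1{\sin(\pi/\alpha)},\qquad
E=\frac{G(1-\alpha/2)^2}{2^{\alpha^2/4}\,G(1-\alpha)}\exp\int_0^\infty\Bigl(\frac{\sinh^2(y/2)}{\sinh^2(y/\alpha)}-\frac{\alpha^2}4\Bigr)\frac{dy}{y\sinh y}.
\end{equation}

\begin{thm}\label{t:laplace}
Let $0<D<1/2$. The function $\Psi(L)+AL-\frac{\alpha^2}4\log L$ has a complete expansion in $1/L$, and
\begin{equation}\label{e:Psiexp}
\Psi(L)=-AL+\frac{\alpha^2}4\log L+\log E+\frac B{L^\alpha}+\frac{\alpha^2A}{2L}+O(L^{-2\alpha}).
\end{equation}
Moreover $\Psi'(L)=-A+O(1/L)$ and $\Psi''(L)=O(L^{-2})$, and $\Psi(L)\ge-AL$ for all $L>0$.
\end{thm}

\begin{proof}
By Lemma \ref{l:krein}, $\Psi''=-a^2$ for large $L$, where $a$ belongs to $\tilde h$. By Lemmas \ref{l:expand} and \ref{l:h}, $La(L)$ has a complete expansion, and
\[
a(L)=\frac\alpha{2L}-\frac{(1+\alpha)B}{L^{1+\alpha}}-\frac{\alpha A}{L^2}+O(L^{-1-2\alpha}).
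\]
Two integrations give all the asymptotic statements, except for the values of the linear and constant terms, which we now find.

Let $\eta>0$, and let $\tau_j$ belong to $S_{j,\eta}$. By Lemma \ref{l:uniform}, $\Delta_\eta$ lies within $CL^{-\alpha}$ of an affine function, and \eqref{e:AK} identifies that function. Thus, for $L\ge L_*$,
\begin{equation}\label{e:loc}
\bigl|\Delta_\eta(L)-[c(S_{1,\eta})-c(S_{0,\eta})]L-e_\eta\bigr|\le CL^{-\alpha},\qquad e_\eta=\int_0^\infty x(\tau_1^2-\tau_0^2)\,dx.
\end{equation}
Fix $L$ and let $\eta\to0$. The functions $S_{j,\eta}-1$ converge in $L^1+L^2$, so the kernels converge in $L^2_{\rm loc}$ and $\Delta_\eta(L)\to\Delta_0(L)$. The constants $c(S_{j,\eta})$ converge by monotone convergence. Next, for $x>0$,
\[
\tau_j(x)=\frac1\pi\int_0^\infty e^{-tx}\theta_j(t)\,dt,\qquad
\theta_0=\frac{\pi\alpha}2\mathbf 1_{\eta<t<1},\quad
\theta_1=\arg\bigl((t^2-\eta^2)^{\alpha/2}+e^{i\pi\alpha/2}\bigr)\mathbf 1_{t>\eta},
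\]
where $\theta_j$ is the argument of $\Lambda(t+i0)$. Uniformly in $\eta$, we have $0\le\theta_j\le C\min(1,t^{-\alpha})$ and $|\theta_1-\theta_0|\le Ct^\alpha$. Hence $x|\tau_1^2-\tau_0^2|\le C\min(x^{2\alpha-1},x^{-1-\alpha})$, and $e_\eta\to e_0$ by dominated convergence. So \eqref{e:loc} also holds for $\eta=0$.

For $\eta=0$ and $0<\Re s<\alpha$, the transforms $M_j(s)=\int_0^\infty x^{-s}\tau_j(x)\,dx$ are
\[
M_0(s)=\frac{\Gamma(1-s)}s\cdot\frac\alpha2,\qquad M_1(s)=\frac{\Gamma(1-s)}s\cdot\frac{\sin(\pi s/2)}{\sin(\pi s/\alpha)}.
\]
The integral defining $M_1-M_0$ converges for $|\Re s|<\alpha$. By Parseval's formula on the line $\Re s=\alpha/2$,
\[
e_0=\frac1{2\pi i}\int(M_1-M_0)(-s)\,(M_1+M_0)(s)\,ds
=-\frac1{2\pi i}\int\Bigl(\frac{\sin^2(\pi s/2)}{\sin^2(\pi s/\alpha)}-\frac{\alpha^2}4\Bigr)\frac{\pi\,ds}{s\sin\pi s}.
\]
The last integrand is regular at $0$. Moving the contour to $s=iy/\pi$, $y\in\mathbb R$, shows that $e_0$ is the integral in \eqref{e:AE}. Finally,
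\[
c(S_{1,0})=\frac1\pi\int_0^\infty\bigl(\log(1+\xi^{-\alpha})-\xi^{-\alpha}\bigr)\,d\xi=\frac1{\sin(\pi/\alpha)}=-A.
\]
Adding \eqref{e:BW} to \eqref{e:loc} with $\eta=0$ gives the linear and constant terms in \eqref{e:Psiexp}.

By \eqref{e:krein}, $\Psi(0)=0$ and $\Psi'$ decreases. Its limit is $-A$, so $\Psi(L)\ge-AL$.
\end{proof}

\section{L\'evy measure and left tail of the Rosenblatt distribution}\label{s:levy}

By \cite[Theorem 4.2]{VT}, $Z_D$ is infinitely divisible with L\'evy density
\[
\nu_D(u)=\frac1{2u}\sum_{n=1}^\infty e^{-u/(2\lambda_n)},\qquad u>0.
\]
That theorem also gives the first term of the following expansion.

\begin{thm}\label{t:levy}
Let $0<D<1/2$ and $t=u/(2\rho_D)$. As $u\to0^+$,
\begin{equation}\label{e:levy}
2u\,\nu_D(u)=\frac{\Gamma(1/\alpha)}{\pi\alpha}\,t^{-1/\alpha}+\frac\alpha4-Bt-\frac{\alpha\,\Gamma(-1/\alpha)}{2\pi}\,t^{1/\alpha}+O(t^2).
\end{equation}
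After the first term is subtracted, $2u\,\nu_D(u)$ has a complete expansion in $t^{1/\alpha}$. In addition,
\begin{equation}\label{e:product}
\prod_{n=1}^\infty\frac{L_n}{\omega_n}=\frac{\Gamma(\frac12-\frac\alpha4)}{\sqrt{2\pi}\;\pi^{\alpha/4}E^{1/\alpha}}.
\end{equation}
\end{thm}

\begin{proof}
Let $\cZ(z)=\sum_nL_n^{-\alpha z}$ for $\Re z>1/\alpha$. By \eqref{e:full} and Taylor's formula, for each $M$,
\[
L_n^{-\alpha z}=\omega_n^{-\alpha z}\Bigl(1+\sum_{\gamma\in\cS,\ \gamma\le M}\omega_n^{-2-\gamma}R^{\e_n}_\gamma(z,\log\omega_n)+O(n^{-2-M})\Bigr).
\]
Here the $R^\pm_\gamma$ are polynomials, with $R_0^\e=\e b_\e\alpha z$, and the implied constant grows polynomially in $z$ in vertical strips. Summing over each parity produces Hurwitz zeta functions and their derivatives. So $\cZ$ is meromorphic in $\mathbb C$ and grows polynomially in vertical strips. It has a simple pole at $1/\alpha$ with residue $1/(\pi\alpha)$. Its other poles lie among the points $-(1+\gamma)/\alpha$, $\gamma\in\cS$. The first of these, $-1/\alpha$, is simple with residue $-\alpha/(2\pi)$, and the rest lie to the left of $-2$.

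For $1/\alpha<c<2$, Mellin inversion and \eqref{e:Psi} give
\[
\Psi(L)=\frac1{2\pi i}\int_{\Re z=c}\frac{\pi L^{\alpha z}\cZ(z)}{z\sin\pi z}\,dz,\qquad
2u\,\nu_D(u)=\frac1{2\pi i}\int_{\Re z=c}\Gamma(z)\cZ(z)\,t^{-z}\,dz.
\]
Move the first contour to the left. The residues at $1$, $0$ and $-1$ are
\[
-\cZ(1)L^\alpha,\qquad\alpha\cZ(0)\log L+\cZ'(0),\qquad\cZ(-1)L^{-\alpha}.
\]
Comparison with \eqref{e:Psiexp} gives
\[
\cZ(1)=0,\qquad\cZ(0)=\alpha/4,\qquad\cZ'(0)=\log E,\qquad\cZ(-1)=B.
\]
Moving the second contour now gives \eqref{e:levy} and the complete expansion.

Finally, let $x=\frac12-\frac\alpha4$. For $\Re z>-1/\alpha$,
\[
\cZ(z)-\pi^{-\alpha z}\zeta(\alpha z,x)=\sum_{n=1}^\infty(L_n^{-\alpha z}-\omega_n^{-\alpha z}).
\]
Differentiate at $z=0$, and use $\zeta(0,x)=\frac12-x$ and $\zeta'(0,x)=\log(\Gamma(x)/\sqrt{2\pi})$. This gives \eqref{e:product}.
\end{proof}

\begin{rem}
The identity $\cZ(1)=0$ is equivalent to the trace formula of \cite{Dos} and \cite[Theorem 3.2]{VT}. Formula \eqref{e:product} is its multiplicative counterpart.
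\end{rem}

We finish with the left tail. It follows from Theorem \ref{t:laplace} by the usual exponential change of measure.

\begin{cor}[Left tail]
Let $0<D<1/2$. For $x>0$ put
\[
L=\Bigl(\frac{\alpha x}{A\rho_D}\Bigr)^{1/D},\qquad y=\frac{AD}{2\alpha}\,L.
\]
Then $\mathrm P[Z_D\le-x]\le e^{-y}$ for all $x>0$, and
\[
\mathrm P[Z_D\le-x]\sim\sqrt{\frac\alpha{2\pi Ey}}\;L^{-\alpha^2/8}\,e^{-y},\qquad x\to\infty.
\]
The density of $Z_D$ at $-x$ is asymptotic to the same expression multiplied by $L^\alpha/(2\rho_D)$.
\end{cor}

\begin{proof}
Let $\psi(s)=\log\mathbb Ee^{-sZ_D}$ and take $s=L^\alpha/(2\rho_D)$, so that $sx=AL/(2\alpha)$. By \eqref{e:Psi} and Theorem \ref{t:laplace},
\[
\psi(s)-sx\le\frac{AL}2-\frac{AL}{2\alpha}=-y.
\]
Markov's inequality gives the first claim. The same theorem shows that, as $x\to\infty$,
\begin{equation}\label{e:saddle}
e^{\psi(s)-sx}\sim E^{-1/2}L^{-\alpha^2/8}e^{-y},\qquad s\psi'(s)=sx+O(1),\qquad s^2\psi''(s)=\frac y\alpha+O(1).
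\end{equation}

Let $v^2=\psi''(s)$. Under the measure $e^{-sZ_D-\psi(s)}\,d\mathrm P$, the variable $(Z_D+\psi'(s))/v$ has the law of $\sum r_n(N_n^2-1)$, where
\[
r_n=\frac{\lambda_n}{v(1+2s\lambda_n)}\le\frac1{2sv}\to0,\qquad\sum_{n=1}^\infty r_n^2=\frac12.
\]
Its characteristic function therefore tends to $e^{-\theta^2/2}$. Once $8r_n^2\le1$ for all $n$, concavity gives $\log(1+4\theta^2r_n^2)\ge8r_n^2\log(1+\theta^2/2)$. The modulus of the characteristic function is then at most $(1+\theta^2/2)^{-1}$. By Fourier inversion, the density $p_s$ of this variable converges uniformly to the standard normal density.

For $z\ge0$, the density of $Z_D$ at $-x-z/s$ equals
\[
\frac{e^{\psi(s)-sx}}v\,e^{-z}\,p_s\Bigl(\frac{s\psi'(s)-sx-z}{sv}\Bigr).
\]
By \eqref{e:saddle}, the last factor tends to $(2\pi)^{-1/2}$ for each $z$, and it is uniformly bounded. Taking $z=0$ gives the statement about the density. Integrating against $dz/s$ over $(0,\infty)$ gives the statement about the tail.
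\end{proof}

\end{document}
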